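\documentclass[12pt,notitlepage]{amsart}
\usepackage{latexsym,amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
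\numberwithin{equation}{section}

\begin{document}

\title[Beyond endoscopy in every rank]{Beyond endoscopy for Rankin-Selberg L-functions in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herman showed that the average of a product of two Kuznetsov formulas for $GL_2$ over $\Q$ tends to a single Kuznetsov formula. We prove the corresponding statement for $GL_n\times GL_r$, for all $n$ and $r$, over any number field and at any level, with an error smaller than every power of the length of the average. The main term involves a convolution for Bessel transforms on $GL_n$, which we construct. If the central variable is left out of the average, as it is in Herman's theorem, we find the exact exponent of the error. It takes its least possible value if and only if the Riemann hypothesis holds for the field.
\end{abstract}
\maketitle

\section{Introduction}

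The residue of an L-function at $s=1$ is the mean value of its Dirichlet coefficients. In Langlands' program beyond endoscopy one computes this mean value for all automorphic forms at once, on the geometric side of a trace formula. The rate at which the mean is approached tells how far to the left the resulting Dirichlet series continues.

Herman \cite{Her11} computed the mean for the Rankin-Selberg L-function of $GL_2\times GL_2$. Here we compute it for $GL_n\times GL_r$, and the rate we obtain gives continuation to the whole plane. We first recall what is known, and then state the results in Section \ref{results}.

\section{Earlier work on Beyond Endoscopy}

Langlands \cite{Lan04} proposed to average over primes in the Arthur-Selberg trace formula. Sarnak \cite{Sar01} replaced primes by integers and used the Kuznetsov formula, and in this way treated the standard L-function of $GL_2$. Venkatesh \cite{Ven04} treated the symmetric square.

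For $V\in C_c^\infty(\R^+)$ put
\begin{equation}\label{Kclassical}
K_{m,l}(V):=\sum_{c\ge1}\frac{S(l,m;c)}{c}\,V\Big(\frac{4\pi\sqrt{lm}}{c}\Big),
\end{equation}
where $S(l,m;c)$ is the Kloosterman sum. The main theorem of \cite{Her11} evaluates
\begin{equation}\label{herman}
\lim_{X\to\infty}\frac1X\sum_m g(m/X)K_{m,l}(V_1)K_{m,l'}(V_2)
\end{equation}
as one Kuznetsov formula, whose spectral weight is the product of the Bessel transforms of $V_1$ and $V_2$. That paper also points to the interest of such a convolution in higher rank.

Ganguly and Mawia \cite{GM20} returned to $GL_2\times GL_2$. Their paper and its sequel continue $L(s,f\times g)$ to $\re s>1/2$ by this method, for forms of level one of which at least one is holomorphic. Getz \cite{Get} gave another approach in the same rank, through a summation formula. Functional equations have been derived from the Petersson and Kuznetsov formulas for the standard L-function of $GL_2$ \cite{Her12,KL24,Li24} and for its symmetric square \cite{DW26}. We know of no analogue of \eqref{herman} for $GL_n$ with $n\ge3$.

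Sakellaridis \cite{Sak} showed that Rankin-Selberg unfolding lies behind several of the calculations on $GL_2$, and we take the same view. Herman's argument consists of a Poisson summation, a bijection and a count of lattice points. In higher rank we replace these by the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sha74} and by the unfolding and Poisson summation of Jacquet, Piatetski-Shapiro and Shalika \cite{JS81,JPSS83}. Those arguments are made for cusp forms. The functions coming from a trace formula are not cuspidal, and unfolding them produces degenerate terms. In \cite{BCZ22} such terms are removed by a regularity condition on the spectrum, and in \cite{Boi26} they are analyzed spectrally. We remove them by a local operator on test functions, which leaves the Kuznetsov formula unchanged up to a scalar. No condition on the test functions is then needed.

\section{Beyond endoscopy for $GL_n\times GL_r$}\label{results}

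Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a nontrivial character of $\A/F$. Let $S$ be a finite set of places containing the archimedean places and those where $\psi$ ramifies, and write $\A=F_S\times\A^S$. Let $\zeta^S$ be the Dedekind zeta function without its factors at $S$, and let $c_S$ be its residue at $1$. Hecke characters are taken to be unitary, unramified outside $S$, and trivial on the diagonal $\R^+$ in $F_\infty^\times$.

Let $G=G_n=GL_n$, with center $Z$ and upper unipotent subgroup $N=N_n$. Put $\psi(u)=\psi(u_{1,2}+\dots+u_{n-1,n})$ on $N$, and $[N]=N(F)\bs N(\A)$. Our test functions lie in the space $\cS(G,\omega)$ of Schwartz functions on $G(\A)$ with central character $\omega$ that are right invariant under $K^S=\prod_{v\notin S}G(\mathcal O_v)$. This space and all measures are specified in Section \ref{prelim}. Since $S$ is arbitrary, so is the level. Define Poincar\'e series and Whittaker coefficients by
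\[
\varphi_f(x):=\int_{[N]}\sum_{\gamma\in Z(F)\bs G(F)}f(u^{-1}\gamma x)\psi(u)\,du,\qquad
W_\varphi(x):=\int_{[N]}\varphi(ux)\ov{\psi(u)}\,du .
\]
The Kuznetsov formula is the equality of two expansions of
\[
K(f):=W_{\varphi_f}(1).
\]
The Bruhat decomposition of $\gamma$ gives a sum of Kloosterman sums, and the spectral decomposition of $\varphi_f$ gives a sum over the generic spectrum.

Let $r\le n$, and let $\m=(\mathfrak m_1,\dots,\mathfrak m_r)$ be a tuple of nonzero integral ideals prime to $S$. Choose $t_i\in(\A^S)^\times$ generating $\mathfrak m_i$, and put
\begin{gather*}
a_\m:=\operatorname{diag}(t_1\cdots t_r,\ t_2\cdots t_r,\ \dots,\ t_r,\ 1,\dots,1),\qquad
\Nm(\m):=\Nm(\mathfrak m_1\mathfrak m_2^2\cdots\mathfrak m_r^r),\\
K_\m(f):=\delta_n(a_\m)^{-1/2}\,W_{\varphi_f}(a_\m),\qquad \delta_n(a):=\prod_{i<j\le n}|a_i/a_j|.
\end{gather*}
This is the analogue of \eqref{Kclassical}. The second index $l$ is part of the choice of $f$ outside $S$. Fix $g\in C_c^\infty(\R^+)$ with $\int g(t)\,dt=1$. For $f\in\cS(G_n,\omega)$ and $f'\in\cS(G_r,\omega')$ we study
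\begin{equation}\tag{L}
L(X):=\frac1X\sum_{\m=(\mathfrak m_1,\dots,\mathfrak m_r)}g\Big(\frac{\Nm(\m)}X\Big)K_\m(f)\ov{K_\m(f')}.
\end{equation}

We next define the convolution. Let $P=P_n$ be the group of matrices with last row $e_n=(0,\dots,0,1)$, with right Haar measure $dp$. Let $\cK_v$ be the space of smooth functions on $P(F_v)$ that satisfy $\kappa(up)=\psi(u)\kappa(p)$ for $u\in N(F_v)$ and have compact support modulo $N(F_v)$. Let $\cK$ be the algebraic tensor product of the $\cK_v$ for $v\in S$. For $\kappa\in\cK$ put
\begin{equation}\label{Tdef}
T_\kappa f(x):=\int_{P(F_S)}f(xp^{-1})\kappa(p)\,dp .
\end{equation}
Although $\kappa$ does not decay along $N$, we will see that $T_\kappa f$ is again a Schwartz function. Fix any $\kappa_0\in\cK$ with $\int_{N(F_S)\bs P(F_S)}|\kappa_0|^2=1$, write $T=T_{\kappa_0}$, and for $f,f'\in\cS(G,\omega)$ set
\begin{equation}\label{star}
(f\star f')(x):=\int_{Z(\A)\bs G(\A)}Tf(xy)\,\ov{Tf'(y)}\,dy .
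\end{equation}
This is a test function for a possibly larger $S$, so $K(f\star f')$ is defined. The same formula defines $\star$ on $G(F_S)$. At the places outside $S$ it is the usual convolution of $f$ with the adjoint of $f'$. Let $h(f,\pi)$ denote the Bessel transform, recalled in Section \ref{bessel}.

\begin{theorem}\label{conv}
For Schwartz functions $f,f'$ on $G(F_S)$ and an irreducible generic unitary representation $\pi$ of $G(F_S)$, all with the same central character,
\[
h(f\star f',\pi)=h(f,\pi)\,\ov{h(f',\pi)}.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $1\le r\le n$, $f\in\cS(G_n,\omega)$ and $f'\in\cS(G_r,\omega')$. For every $A>0$, as $X\to\infty$,
\[
L(X)=\begin{cases}\dfrac{c_S}{n}\,K(f\star f')+O(X^{-A})&\text{if $r=n$ and $\omega=\omega'$,}\\[2mm]
O(X^{-A})&\text{otherwise.}\end{cases}
\]
The series $\sum_\m K_\m(f)\ov{K_\m(f')}\Nm(\m)^{-s}$ continues holomorphically to $\C$, apart from a possible simple pole at $s=1$ whose residue is the main term.
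\end{theorem}

Write $K=K^{\cusp}+K^{\Eis}$ and $K_\m=K_\m^{\cusp}+K_\m^{\Eis}$, where the first summand is formed with the cuspidal projection of $\varphi_f$. The two parts match separately, with the same error.

\begin{theorem}\label{match}
Let $f,f'\in\cS(G_n,\omega)$ and $i,j\in\{\cusp,\Eis\}$. For every $A>0$,
\[
\frac1X\sum_\m g\Big(\frac{\Nm(\m)}X\Big)K^i_\m(f)\ov{K^j_\m(f')}=\delta_{i,j}\,\frac{c_S}n\,K^i(f\star f')+O(X^{-A}).
\]
\end{theorem}

For $r=n$ the ideal $\mathfrak m_n$ acts through the center, and this variable is absent from \eqref{herman}. Let $L^\flat(X)$ be the part of $L(X)$ with $\mathfrak m_n=(1)$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta_F$.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $f,f'\in\cS(G_n,\omega)$, and write
\[
L^\flat(X)=\frac{c_S}{n\,\zeta^S(n)}K(f\star f')+E(X).
\]
\begin{enumerate}
\item[(a)] We have $E(X)=o(X^{-1+1/n})$, and $E(X)=O(X^{-1+\Theta/n+\epsilon})$ for every $\epsilon>0$.
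\item[(b)] Suppose that $K_\m(f)\ne0$ for some $\m$. For every $\theta<\Theta$ there are $f'$ and $g$ for which $E(X)$ is not $O(X^{-1+\theta/n})$.
\end{enumerate}
In particular, for any such $f$, the bound $E(X)=O(X^{-1+\frac1{2n}+\epsilon})$ holds for all $f'$, $g$ and $\epsilon$ if and only if $\zeta_F$ satisfies the Riemann hypothesis.
\end{theorem}

This resembles Zagier's criterion for the Riemann hypothesis in terms of closed horocycles \cite{Zag81}.

Finally we give the results for the sums \eqref{Kclassical} themselves, with uniformity in $l$ and $l'$. For $V_1,V_2\in C_c^\infty(\R^+)$, Herman's convolution is
\[
V_1*V_2(z):=2\int_0^\infty\!\!\int_0^\infty\cos\Big(\frac z2\Big(\frac xy+\frac yx\Big)+\frac{xy}{2z}\Big)V_1(x)V_2(y)\frac{dx}x\frac{dy}y .
\]
Put $M_{l,l'}:=\delta_{l,l'}\int_0^\infty V_1(y)V_2(y)\frac{dy}y+K_{l,l'}(V_1*V_2)$. The geometric calculation in \cite{Her11} gives $\frac6{\pi^2}M_{l,l'}$ for the limit \eqref{herman}.

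\begin{theorem}\label{classical}
Let $F=\Q$ and $A,\epsilon>0$. Uniformly for $1\le l,l'\le X^{1-\epsilon}$,
\begin{equation}\label{cl1}
\frac1X\sum_{m,d\ge1}g(md^2/X)K_{m,l}(V_1)K_{m,l'}(V_2)=M_{l,l'}+O(X^{-A}).
\end{equation}
For fixed $l,l'$,
\begin{equation}\label{cl2}
\frac1X\sum_{m\ge1}g(m/X)K_{m,l}(V_1)K_{m,l'}(V_2)=\frac6{\pi^2}M_{l,l'}+O(X^{-1+\Theta/2+\epsilon}).
\end{equation}
If $\Theta$ is replaced by a smaller number, then \eqref{cl2} fails for $l=l'=1$ and some $V_1,V_2,g,\epsilon$.
\end{theorem}

\begin{remark}
The preprint \cite{OAI26} announces $\Theta\le7/8$ for $\Q$, which makes the error in \eqref{cl2} $O(X^{-9/16+\epsilon})$. We do not use that result. We also do not derive a functional equation for the series in Theorem \ref{main}.
\end{remark}

\section{Preliminaries}\label{prelim}

We embed $G_k$ in the upper left corner of $G_n$, and write $R$ for right translation. For a matrix over $F_v$ let $|x|_v$ be the largest normalized absolute value of an entry. For $x\in G(\A)$ put
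\[
|x|=\prod_v|x_v|_v,\qquad \|x\|=|x|\,|x^{-1}|,\qquad \|x\|_*=\inf_{\gamma\in G(F)}\|\gamma x\|.
\]
The last two are invariant under $Z(\A)$, and $1\ll\|xy\|\ll\|x\|\|y\|$.

\begin{definition}
Consider smooth functions on $G(\A)$ with central character $\omega$ that are right invariant under some open compact subgroup of $G(\A_{\mathrm{fin}})$ containing $K^S$. Let $D$ run over the enveloping algebra of $G(F_\infty)$, and $A$ over the positive reals.

Such a function $f$ is in $\cS(G,\omega)$ if its support has relatively compact image in $PGL_n(\A_{\mathrm{fin}})$ and all $\|x\|^AR(D)f(x)$ are bounded. Such a function $\varphi$ is in $\cA(G,\omega)$ if it is left $G(F)$-invariant and all $\|x\|_*^AR(D)\varphi(x)$ are bounded.
\end{definition}

Fixing the level and the support at the finite places gives a Fr\'echet subspace of $\cS(G,\omega)$. Continuity always refers to these subspaces. A family $f_s$, $s\in\C$, is \emph{admissible} if it is an entire function with values in one such subspace, and each seminorm of $f_s$ grows at most polynomially in vertical strips.

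We use the theorem of Dixmier and Malliavin \cite{DM78}: a smooth vector in a Fr\'echet representation of a real Lie group is a finite sum of vectors $R(\alpha)v$, with $\alpha\in C_c^\infty$ and $v$ smooth. Its analogue at a finite place is trivial. Applying it one place at a time, we may take each $\alpha$ to be a product over the places of $S$.

\begin{lemma}\label{onto}
The map $\Sigma f(x):=\sum_{\gamma\in Z(F)\bs G(F)}f(\gamma x)$ sends $\cS(G,\omega)$ continuously onto $\cA(G,\omega)$.
\end{lemma}

\begin{proof}
The number of $\gamma\in PGL_n(F)$ with $\|\gamma\|\le B$ is polynomially bounded in $B$. If $\|\gamma x\|$ and $\|\gamma_0x\|$ are at most $B$, then $\|\gamma\gamma_0^{-1}\|\ll B^2$. So for some $c$, uniformly in $x$,
\begin{equation}\label{count}
\#\{\gamma\in PGL_n(F):\|\gamma x\|\le B\}\ll B^c .
\end{equation}
Dyadic summation gives $\sum_\gamma\|\gamma x\|^{-A-c}\ll\|x\|_*^{-A}$. Hence $\Sigma$ is a continuous map to $\cA(G,\omega)$.

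On a Siegel set one has $\|x\|\asymp\|x\|_*$ \cite[I.2.2]{MW95}. Smoothing the characteristic function of a large Siegel set gives a $Z(\A)$-invariant, right $K^S$-invariant function $b\ge0$ with bounded right derivatives, such that $\Sigma b\ge1$ and $\|x\|\asymp\|x\|_*$ on the support of $b$. At the finite places this support is compact modulo the center. By \eqref{count} the derivatives of $\Sigma b$ are $O(\|x\|_*^c)$. So for $\varphi\in\cA(G,\omega)$ the function $f=\varphi b/\Sigma b$ is in $\cS(G,\omega)$, and $\Sigma f=\varphi$.
\end{proof}

We have $\varphi_f=\Sigma\tilde f$, where $\tilde f(x)=\int f(u^{-1}x)\psi(u)\,du$ is an integral over a relatively compact fundamental domain for $[N]$. Thus $\varphi_f\in\cA(G,\omega)$.

Each $F_v$ carries the self-dual measure, and unipotent groups carry the product measure. On $G_k(F_v)$ we use $|\det h|^{-k}\prod dh_{ij}$ if $v\in S$, and the measure giving $G_k(\mathcal O_v)$ volume one if $v\notin S$. The case $k=1$ fixes the measure on $Z(\A)=\A^\times$. By Tate's thesis the norm one idele class group then has volume $c_S$.

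For $v\in S$ write $p\in P_k(F_v)$ as $u(y)h$, where $h\in G_{k-1}$ and $u(y)$ is the unipotent matrix with the column $y\in F_v^{k-1}$ above its last diagonal entry. Then $dp=dy\,dh$ is a right Haar measure and $d(p_0p)=|\det p_0|\,dp$. The left Haar measure is $d_\ell p=d(p^{-1})=|\det p|^{-1}dp$. For a nonzero row vector $x$ let $h_x\in G_k(F_v)$ be any matrix with last row $x$. A linear change of variables in the first $k-1$ rows gives
\begin{equation}\label{fibre}
\int_{G_k(F_v)}\Psi(h)|\det h|\,dh=\int_{F_v^k}\int_{P_k(F_v)}\Psi(ph_x)\,dp\,dx .
\end{equation}

Let $\langle\ ,\ \rangle$ be the inner product on $[G]=Z(\A)G(F)\bs G(\A)$. Unfolding gives
\begin{equation}\label{adjoint}
\langle\varphi,\varphi_f\rangle=\int_{Z(\A)\bs G(\A)}W_\varphi(x)\ov{f(x)}\,dx .
\end{equation}

For $\varphi\in\cA(G_n,\omega)$ and $\varphi'\in\cA(G_r,\omega')$ define
\[
D(s;\varphi,\varphi'):=\sum_{\m}\frac{W_\varphi(a_\m)\ov{W_{\varphi'}(a_\m)}}{\delta_n(a_\m)^{1/2}\delta_r(a_\m)^{1/2}}\Nm(\m)^{-s}.
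\]
Whittaker coefficients are bounded, so this converges absolutely for large $\re s$. The series of Theorem \ref{main} is $D(s;\varphi_f,\varphi_{f'})$. Let $\one^S$ be the characteristic function of $\prod_{v\notin S}\mathcal O_v^n$. For diagonal $a\in G(\A^S)$, invariance under $K^S$ forces $W_\varphi(a)=0$ unless $|a_1|_v\le\dots\le|a_n|_v$ for all $v\notin S$. Also $\delta_n(a)=\delta_r(a)|\det a|^{n-r}$ on $G_r$. The Iwasawa decomposition therefore gives
\begin{equation}\label{Dint}
D(s;\varphi,\varphi')=\int_{N_r(\A^S)\bs G_r(\A^S)}W_\varphi(y)\ov{W_{\varphi'}(y)}\,\one^S(e_ny)\,|\det y|^{s-\frac{n-r}2}\,dy .
\end{equation}

\section{What the spectral side predicts}

This section is only motivation. Let $\varphi,\varphi'$ belong to cuspidal representations $\pi,\pi'$. By Shintani's formula and Cauchy's identity (see \cite{JS81}),
\[
D(s;\varphi,\varphi')=W_\varphi(1)\ov{W_{\varphi'}(1)}\,L^S(s,\pi\times\tilde\pi').
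\]
The continuation of this function is classical, and it has a pole at $s=1$ only if $\pi=\pi'$. So one expects the double spectral sum in (L) to collapse to its diagonal.

The error term is harder to foresee. A pair of Eisenstein series contributes a product of shifted L-functions. Its poles lie on $\re s=1$ and sweep out that line as the spectral parameters vary. If one moves these parameters off the unitary axis, one meets the zeros of the L-functions that normalize the Eisenstein series. Theorem \ref{main} says that, after integration, none of this leaves a singularity away from $s=1$. Its proof uses neither the spectral decomposition nor any property of $L^S(s,\pi\times\tilde\pi')$.

\section{Local lemmas}

For $1\le k\le n$ let $Y_k\subset N$ consist of the matrices whose upper left $k\times k$ block is the identity. Thus $Y_1=N$, $Y_n=1$ and $Y_{k-1}=Y_kU_k$, where $U_k$ is the unipotent radical of $P_k$. For $2\le k\le n$ let $\psi_k$ be the character of $Y_{k-1}$ that equals $\psi$ on $Y_k$ and is trivial on $U_k$. These characters give the degenerate terms that we must remove.

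In the next lemma $v\in S$ is fixed and all groups are over $F_v$. For $\kappa,\lambda\in\cK_v$ put
\[
\xi(q)=\xi_{\kappa,\lambda}(q):=\int_{N\bs P}\kappa(p)\ov{\lambda(pq)}\,|\det p|\,dp,\qquad q\in P .
\]
At finite places such matrix coefficients belong to the theory of Gelfand and Kazhdan (see \cite{BZ76}). The repeated Fourier inversion in part (b) is also familiar; compare \cite{LM15}.

\begin{lemma}\label{coef}
\begin{enumerate}
\item[(a)] If $v$ is finite, $\xi$ has compact support. If $v$ is archimedean and $\kappa,\lambda$ are supported in a fixed set that is compact modulo $N$, then for every $A$ there is a $j$ with
$\xi(q)\ll\|\kappa\|_{C^j}\|\lambda\|_{C^j}\|q\|^{-A}$.
\item[(b)] For $q\in P$ and $2\le k\le n$,
\[
\int_N\xi(uq)\psi(u)\,du=\kappa(1)\ov{\lambda(q)},\qquad \int_{Y_{k-1}}\xi(uq)\psi_k(u)\,du=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Identify $N\bs P$ with $N_{n-1}\bs G_{n-1}$. For $h,h'\in G_{n-1}$ we have $\lambda(h'u(y)h)=\psi(e_{n-1}h'y)\lambda(h'h)$. So \eqref{fibre} gives
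\begin{equation}\label{FT}
\xi(u(y)h)=\int_{F_v^{n-1}}I(x,h)\ov{\psi(xy)}\,dx,\qquad
I(x,h):=\int_{N_{n-1}\bs P_{n-1}}\kappa(ph_x)\ov{\lambda(ph_xh)}\,dp .
\end{equation}
The function $I(x,h)$ vanishes unless $x$ and $xh$ both lie in a fixed compact set $C\subset F_v^{n-1}\setminus\{0\}$. For $x\in C$ choose $h_x$ in a fixed compact subset of $G_{n-1}$. Then $h_xh=q'h_{xh}$ with $q'\in P_{n-1}$ and $\|q'\|\asymp\|h\|$, the norms being taken in $G_n$. Thus $I(x,h)$ is the value at $q'$ of the function $\xi$ on $P_{n-1}$ attached to
\begin{equation}\label{lower}
p\mapsto\kappa(ph_x)|\det p|^{-1},\qquad p\mapsto\lambda(ph_{xh}).
\end{equation}

Let $v$ be finite. Only finitely many pairs \eqref{lower} occur, so by induction $I(x,h)=0$ for $h$ outside a compact set. For $h$ in that set, $I(x,h)$ is locally constant in $x$, uniformly in $h$. Hence \eqref{FT} vanishes for large $y$.

Let $v$ be archimedean. Induction gives $I(x,h)\ll\|h\|^{-A}$, with a constant of the required form. Let $X$ be in the Lie algebra of $G_{n-1}$. Differentiating $I$ along the vector field $x\mapsto xX$ amounts to differentiating $\kappa$ along $X$ and $\lambda$ along $h^{-1}Xh$. The result is a sum of functions of the same type as $I$, with coefficients $O(\|h\|)$. These vector fields span the tangent space at each point of $C$. So every derivative of $I$ in $x$ is $O(\|h\|^{-A})$ for all $A$. Integration by parts in \eqref{FT} gives $\xi(u(y)h)\ll(1+|y|)^{-A}\|h\|^{-A}$. This proves (a).

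For (b) we may take $q=1$, after replacing $\lambda$ by $R(q)\lambda$. All the integrals converge absolutely by (a). Fourier inversion in \eqref{FT} gives
\[
\int\xi(u(y)h)\psi(xy)\,dy=I(x,h).
\]
At $x=0$ this vanishes, which is the case $k=n$. At $x=e_{n-1}$ and $h\in P_{n-1}$ it is the function $\xi$ on $P_{n-1}$ attached to the restrictions of $\kappa|\det|^{-1}$ and $\lambda$. The remaining assertions follow by induction.
\end{proof}

\begin{prop}\label{Tprop}
Let $f\in\cS(G,\omega)$ and $\kappa\in\cK$.
\begin{enumerate}
\item[(a)] The function $T_\kappa f$ is in $\cS(G,\omega)$, and $s\mapsto T_{\kappa|\det|^s}f$ is admissible. For $p\in P(F_S)$ we have $R(p)T_\kappa f=T_{R(p)\kappa}f$.
\item[(b)] If $\ell$ is a continuous linear form with $\ell\circ R(u)=\psi(u)\ell$ for $u\in N(F_S)$, then $\ell(T_\kappa f)=\kappa(1)\ell(f)$.
\item[(c)] If instead $\ell\circ R(u)=\psi_k(u)\ell$ for $u\in Y_{k-1}(F_S)$, where $2\le k\le n$, then $\ell(T_\kappa f)=0$.
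\end{enumerate}
The same holds for Schwartz functions on $G(F_S)$.
\end{prop}

\begin{proof}
The integral \eqref{Tdef} converges absolutely, because $\kappa$ is bounded and $f$ decreases rapidly along $P(F_S)$. The last assertion of (a) is the right invariance of $dp$.

By Dixmier-Malliavin, $f=\sum_iR(\alpha_i)f_i$ with $f_i\in\cS(G,\omega)$ and factorizable $\alpha_i\in C_c^\infty(P(F_S))$. Define $\lambda_i\in\cK$ by $\ov{\lambda_i(p)}=\int_{N(F_S)}\alpha_i(up)\psi(u)\,du$. Substituting $q\mapsto pq$ gives
\[
\iint f_i(xp^{-1}q)\alpha_i(q)\kappa(p)\,dq\,dp=\int f_i(xq)\int\alpha_i(pq)\kappa(p)|\det p|\,dp\,dq .
\]
The inner integral on the right is $\xi_{\kappa,\lambda_i}(q)$, now formed over $F_S$. Hence
\begin{equation}\label{DM}
f=\sum_iR(\alpha_i)f_i,\qquad T_\kappa f=\sum_iR(\xi_{\kappa,\lambda_i})f_i,
\end{equation}
where $f_i$ and $\lambda_i$ do not depend on $\kappa$.

The seminorms of $R(q)f_i$ grow polynomially in $\|q\|$. The $C^j$ norms of $\kappa_v|\det|^s$ grow polynomially in vertical strips, and at a finite place these functions stay in a finite-dimensional space. So (a) follows from Lemma \ref{coef}(a).

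For (b) put $W_i(q)=\ell(R(q)f_i)$, so that $W_i(uq)=\psi(u)W_i(q)$. Integrating first over $N(F_S)$ and using Lemma \ref{coef}(b),
\[
\ell(T_\kappa f)=\sum_i\int_PW_i\,\xi_{\kappa,\lambda_i}=\kappa(1)\sum_i\int_{N\bs P}W_i\ov{\lambda_i}=\kappa(1)\sum_i\int_PW_i\,\alpha_i=\kappa(1)\ell(f).
\]
For (c) integrate first over $Y_{k-1}(F_S)$.
\end{proof}

\section{Rewriting the product of two trace formulas}

Put $\cG:=P(F_S)\times G(\A^S)$. This group contains $P(\A)$. We show that, after $T_\kappa$ has been applied, every function in $\cA(G,\omega)$ has on $\cG$ the Fourier expansion of a cusp form.

\begin{prop}\label{expansion}
The rule $T_\kappa(\Sigma f):=\Sigma(T_\kappa f)$ defines an operator on $\cA(G,\omega)$, and $T_\kappa\varphi_f=\varphi_{T_\kappa f}$. For $\varphi\in\cA(G,\omega)$, $p\in P(F_S)$ and $y\in G(\A^S)$,
\begin{equation}\label{WT}
W_{T_\kappa\varphi}(py)=\kappa(p)W_\varphi(y).
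\end{equation}
For $x\in\cG$ and $1\le k\le n$,
\begin{equation}\label{PS}
\int_{[Y_k]}T_\kappa\varphi(ux)\ov{\psi(u)}\,du=\sum_{\gamma\in N_k(F)\bs P_k(F)}W_{T_\kappa\varphi}(\gamma x),
\end{equation}
and the sum is finite.
\end{prop}

\begin{proof}
Write $\varphi=\Sigma f$ and put $\phi=\Sigma T_\kappa f$. Proposition \ref{Tprop}(b), applied to $R(p)\kappa$ and the form $f\mapsto W_{\Sigma f}(y)$, gives \eqref{WT} for $\phi$. In the same way part (c) gives
\begin{equation}\label{degenerate}
\int_{[Y_{k-1}]}\phi(ux)\ov{\psi_k(u)}\,du=0\qquad(x\in\cG,\ 2\le k\le n).
\end{equation}

Let $\phi_k(x)$ be the left side of \eqref{PS}, formed with $\phi$. It is left invariant under $P_k(F)$. Expand it in a Fourier series along $[U_k]$. The constant term is \eqref{degenerate}. The nontrivial characters form one orbit of $G_{k-1}(F)$, with stabilizer $P_{k-1}(F)$. Thus
\[
\phi_k(x)=\sum_{\gamma\in P_{k-1}(F)\bs G_{k-1}(F)}\phi_{k-1}(\gamma x).
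\]
Since $\gamma x\in\cG$ we can iterate this down to $\phi_1=W_\phi$, and we obtain \eqref{PS}.

To see that the sum is finite, suppose that $W_\phi(\gamma py)\neq0$ with $\gamma\in P(F)$. Consider, for each $j$, the $j\times j$ minors of the last $j$ rows of $\gamma$. At the places of $S$ they are bounded, by the support of $\kappa$. At $v\notin S$ the diagonal Iwasawa component of $\gamma y$ satisfies $|a_1|_v\le\dots\le|a_n|_v=|e_ny|_v$. So the minors are bounded at $v$, and integral for almost all $v$. Being elements of $F$, they take finitely many values, and they determine $\gamma$ modulo $N(F)$.

The case $k=n$ shows that $\phi$ is determined on $\cG$ by $\varphi$. Since $G(F)\cG$ is dense in $G(\A)$ by weak approximation, $\phi$ does not depend on the choice of $f$. Finally $T_\kappa$ commutes with left translations, so $T_\kappa\varphi_f=\varphi_{T_\kappa f}$.
\end{proof}

Give $\cG$ the left Haar measure $d_\ell x=d_\ell p\,dy$. For $\Psi\in\cA(G,\chi)$ define
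\begin{equation}\label{Zdef}
\cZ(s,\Psi):=\int_{P(F)\bs\cG}\Psi(x)\,\one^S(e_nx^S)\,|\det x|^s\,d_\ell x .
\end{equation}
Let $\varphi\in\cA(G,\omega)$ and $\varphi'\in\cA(G,\omega')$. Insert \eqref{PS} with $k=n$, unfold to $N(F)\bs\cG$, and integrate over $[N]$. This gives
\begin{multline}\label{unfold}
\cZ(s,T_\kappa\varphi\cdot\ov{\varphi'})=\int_{N(\A^S)\bs G(\A^S)}W_\varphi(y)\,\one^S(e_ny)\,|\det y|^s\\
\times\int_{N(F_S)\bs P(F_S)}\kappa(p)\ov{W_{\varphi'}(py)}\,|\det p|^{s-1}dp\,dy .
\end{multline}
The unfolded integral converges absolutely for large $\re s$, because $W_\varphi$ and $\varphi'$ are bounded and $\kappa$ has compact support modulo $N$.

Now take $\kappa=\kappa_0|\det|^{1-s}$ and replace $\varphi'$ by $T\varphi'$. By \eqref{WT} the inner integral becomes $\ov{W_{\varphi'}(y)}$. Comparing with \eqref{Dint}, for $r=n$ and large $\re s$ we have the exact identity
\begin{equation}\label{key}
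D(s;\varphi,\varphi')=\cZ\big(s,\ T_{\kappa_0|\det|^{1-s}}\varphi\cdot\ov{T\varphi'}\big).
\end{equation}

\section{Calculation of $D(s;\varphi,\varphi')$}

\begin{prop}\label{cont}
Let $r\le n$, $\varphi\in\cA(G_n,\omega)$ and $\varphi'\in\cA(G_r,\omega')$. Put $M=\frac{c_S}n\langle T\varphi,T\varphi'\rangle$ if $r=n$ and $\omega=\omega'$, and $M=0$ otherwise. Then $D(s;\varphi,\varphi')-M/(s-1)$ is entire and of polynomial growth in vertical strips.
\end{prop}

\subsection{Case 1: $r=n$}

For a Hecke character $\chi$ and a Schwartz-Bruhat function $\Phi$ on $\A^n$ put
\[
\cT(s,\Phi):=\int_{F^\times\bs\A^\times}\chi(z)|z|^{ns}\sum_{w\in F^n\setminus\{0\}}\Phi(zw)\,d^\times z,\qquad \re s>1 .
\]
Suppose that $\Phi(0)=0$. Poisson summation in the range $|z|\le1$ gives
\begin{equation}\label{tate}
\cT(s,\Phi)=\int_{|z|\ge1}\sum_{w\ne0}\Big(\chi(z)|z|^{ns}\Phi(zw)+\ov{\chi(z)}|z|^{n-ns}\widehat\Phi(zw)\Big)d^\times z+\delta_{\chi,1}\frac{c_S\,\widehat\Phi(0)}{n(s-1)} .
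\end{equation}
The integral is entire, and in a vertical strip it is bounded by a seminorm of $\Phi$.

\begin{lemma}\label{Zlemma}
Let $H\in\cS(G,\chi)$ and $\Psi=\Sigma H$. Then
\[
\cZ(s,\Psi)-\delta_{\chi,1}\frac{c_S}{n(s-1)}\int_{[G]}\Psi
\]
is entire. In a vertical strip it is bounded by a power of $1+|s|$ times a continuous seminorm of $H$.
\end{lemma}

\begin{proof}
We first remove the central character. For each $v$ let $\beta_v(x)$ be a smooth function of the norm of the matrix $x$, compactly supported in $\R^+$, with $\int\beta_v(zx)\,d^\times z=1$. We use the Euclidean norm at archimedean places. At finite places $\beta_v$ is a multiple of the characteristic function of $|x|_v=1$. Then $H^\flat=H\prod_v\beta_v$ satisfies
\begin{equation}\label{lift}
H(x)=\int_{\A^\times}H^\flat(zx)\ov{\chi(z)}\,d^\times z .
\end{equation}
The function $H^\flat$ is compactly supported at the finite places. It decreases rapidly in both $|x_\infty|$ and $|x_\infty^{-1}|$, and so do all its left and right derivatives. What follows applies to any $H^\flat$ with these properties.

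We have $\Psi(x)=\int_{F^\times\bs\A^\times}\ov{\chi(z)}\sum_{\gamma\in G(F)}H^\flat(z\gamma x)\,d^\times z$. Hence
\[
\cZ(s,\Psi)=\int_{F^\times\bs\A^\times}\ov{\chi(z)}\sum_{\gamma\in G(F)/P(F)}\int_{\cG}H^\flat(z\gamma x)\one^S(e_nx^S)|\det x|^s\,d_\ell x\,d^\times z .
\]
The map $\gamma\mapsto w=e_n\gamma^{-1}$ is a bijection from $G(F)/P(F)$ to $F^n\setminus\{0\}$. Substitute $y=(z\gamma x)^S$. The inner integral becomes $|z|^{-ns}\Phi_s(z^{-1}w)$, where
\begin{equation}\label{Phi}
\Phi_s(t):=\int_{G(\A^S)}\int_{P(F_S)}H^\flat(h_{t_S}^{-1}p\,y)\,\one^S(t^Sy)\,|\det(h_{t_S}^{-1}p\,y)|^s\,d_\ell p\,dy .
\end{equation}
Here $t\in\A^n$, and we put $\Phi_s(t)=0$ if $t_v=0$ for some $v\in S$.

We claim that $\Phi_s$ is a Schwartz-Bruhat function. At the finite places it is locally constant and compactly supported, uniformly in $s$, because $H^\flat$ is. At an archimedean place the matrix $x=h_t^{-1}p$ satisfies $tx=e_n$, so that $|t|_v^{-1}\ll|x|_v$ and $|t|_v\le|x^{-1}|_v$. Hence $\Phi_s$ decreases rapidly both as $t_v\to\infty$ and as $t_v\to0$. A derivative along a linear vector field $t\mapsto tX$ becomes a left derivative of $H^\flat|\det|^s$, so it satisfies the same bounds. Away from $t_v=0$, ordinary derivatives are combinations of these with coefficients of moderate growth. This proves the claim. It also shows that $\Phi_s$ is entire in $s$, and that in vertical strips each seminorm of $\Phi_s$ is bounded by a power of $1+|s|$ times a seminorm of $H$. The same estimates for $|H^\flat|$ justify the rearrangement above when $\re s>1$.

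Replacing $z$ by $z^{-1}$ we obtain
\begin{equation}\label{ZT}
\cZ(s,\Psi)=\cT(s,\Phi_s).
\end{equation}
By \eqref{tate} it remains to compute $\widehat\Phi_1(0)=\int\Phi_1(t)\,dt$ when $\chi=1$. Outside $S$ we have $\int\one^S(ty)|\det y|\,dt=1$. At $S$ we replace $p$ by $p^{-1}$ and use \eqref{fibre}:
\[
\iint H^\flat((ph_t)^{-1}y)\,|\det(ph_t)|^{-1}\,dp\,dt=\int_{G(F_S)}H^\flat(h^{-1}y)\,dh .
\]
So $\widehat\Phi_1(0)=\int_{G(\A)}H^\flat=\int_{[G]}\Psi$.
\end{proof}

To prove Proposition \ref{cont} for $r=n$, write $\varphi=\Sigma f$ and $\chi=\omega\ov{\omega'}$. The function in \eqref{key} is $\Sigma H_s$, where
\[
H_s=T_{\kappa_0|\det|^{1-s}}f\cdot\ov{T\varphi'} .
\]
This family is admissible, by Proposition \ref{Tprop}(a) and because all derivatives of $T\varphi'$ are bounded. Moreover $\Sigma H_1=T\varphi\cdot\ov{T\varphi'}$. Lemma \ref{Zlemma} now gives the result.

\subsection{Case 2: $r<n$}

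By Dixmier-Malliavin, $\varphi'=\sum_jR(\alpha_j)\varphi_j'$ with $\varphi_j'\in\cA(G_r,\omega')$ and factorizable $\alpha_j\in C_c^\infty(G_r(F_S))$. Put $\ov{\lambda_j(h)}=\int_{N_r(F_S)}\alpha_j(uh)\psi(u)\,du$. For $y\in G_r(\A^S)$,
\begin{equation}\label{Wprime}
\ov{W_{\varphi'}(y)}=\sum_j\int_{N_r(F_S)\bs G_r(F_S)}\lambda_j(h)\ov{W_{\varphi'_j}(hy)}\,dh .
\end{equation}
At each place $N_r\bs G_r$ is a closed submanifold of $N\bs P$, so $\lambda_j$ is the restriction of some $\kappa_j\in\cK$. Put $s'=s-\frac{n-r}2$ and $\phi_{j,s}=T_{\kappa_j|\det|^{-s'}}\varphi$. For large $\re s$ we claim that
\begin{equation}\label{unequal}
D(s;\varphi,\varphi')=\sum_j\int_{G_r(F)\bs G_r(\A)}\int_{[Y_{r+1}]}\phi_{j,s}(uh)\ov{\psi(u)}\,du\ \ov{\varphi_j'(h)}\,|\det h|^{s'}dh .
\end{equation}
Indeed, by \eqref{PS} with $k=r+1$ the inner integral is $\sum_{\gamma\in N_r(F)\bs G_r(F)}W_{\phi_{j,s}}(\gamma h)$. So the right side unfolds to
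\[
\sum_j\int_{N_r(\A)\bs G_r(\A)}W_{\phi_{j,s}}(h)\ov{W_{\varphi'_j}(h)}\,|\det h|^{s'}dh ,
\]
with absolute convergence as in \eqref{unfold}. By \eqref{WT} and \eqref{Wprime} this is \eqref{Dint}.

Let $x=\gamma uh$ with $\gamma\in G(F)$, $u\in Y_{r+1}(\A)$ and $h\in G_r(\A)$. The column $r+1$ of $x$ is that of $\gamma$, and the last row of $x^{-1}$ is that of $\gamma^{-1}$. The product formula gives $|x|\ge1$ and $|x^{-1}|\ge1$. Since $|\det h|=|\det x|\ll|x|^n$, and likewise for $x^{-1}$, we get
\[
\|uh\|_*\gg\max\big(|\det h|,|\det h|^{-1}\big)^{1/n}.
\]
By Proposition \ref{Tprop}(a) it follows that
$\phi_{j,s}(uh)\ll\min(|\det h|,|\det h|^{-1})^A$ for every $A$, with a constant of polynomial growth in vertical strips. The functions $\varphi_j'$ are bounded, and the part of $G_r(F)\bs G_r(\A)$ with $|\det h|=1$ has finite volume. So \eqref{unequal} converges for all $s$ and defines an entire function of polynomial growth in vertical strips. This completes the proof of Proposition \ref{cont}. \qed

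\subsection{Proof of Theorem \ref{main}}\label{finish}

Let $\tilde g(s)=\int_0^\infty g(t)t^{s-1}dt$. It is entire, it decreases rapidly in vertical strips, and $\tilde g(1)=1$. For large $\sigma$,
\[
L(X)=\frac1{2\pi i}\int_{(\sigma)}\tilde g(s)D(s;\varphi_f,\varphi_{f'})X^{s-1}ds .
\]
By Proposition \ref{cont} we may move the line to $\re s=1-A$, and we get $L(X)=M+O(X^{-A})$. Suppose that $r=n$ and $\omega=\omega'$. Since $W_{\varphi_{Tf}}(y)=K(R(y)Tf)$, formula \eqref{adjoint} gives
\begin{equation}\label{residue}
\langle T\varphi_f,T\varphi_{f'}\rangle=\langle\varphi_{Tf},\varphi_{Tf'}\rangle=\int_{Z(\A)\bs G(\A)}K(R(y)Tf)\ov{Tf'(y)}\,dy=K(f\star f').
\end{equation}
This proves the theorem. \qed

\section{Analysis of $f\star f'$}\label{bessel}

In this section all groups are over $F_S$. Realize the smooth vectors of $\pi$ in the $\psi$-Whittaker model. The form
\[
(W,W')=\int_{N\bs P}W(p)\ov{W'(p)}\,dp
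\]
converges \cite{JS81} and is a $G$-invariant inner product \cite{Ber84,Bar03}. Evaluation at $1$ is a distribution vector of $\pi$, and a Schwartz function carries a distribution vector to a smooth vector. So there is a unique $W_f$ in the model with
\[
(W_f,W)=\int_{Z\bs G}f(x)\ov{W(x)}\,dx\quad\text{for all }W .
\]
The map $f\mapsto W_f$ is continuous and commutes with $R$. The Bessel transform is
\[
h(f,\pi):=W_f(1)=\sum_WW(1)\int_{Z\bs G}f(x)\ov{W(x)}\,dx,
\]
where $W$ runs over an orthonormal basis adapted to a maximal compact subgroup. This is the local weight of $\pi$ on the spectral side of $K(f)$.

\begin{proof}[Proof of Theorem \ref{conv}]
Apply Proposition \ref{Tprop} to $\ell=h(\cdot,\pi)$. For $p\in P$ it gives
\[
W_{Tf}(p)=h(T_{R(p)\kappa_0}f,\pi)=\kappa_0(p)\,h(f,\pi).
\]
Since $f\star f'=\int\ov{Tf'(y)}\,R(y)Tf\,dy$ and $\kappa_0$ has norm one,
\[
h(f\star f',\pi)=\int_{Z\bs G}W_{Tf}(y)\ov{Tf'(y)}\,dy=(W_{Tf},W_{Tf'})=h(f,\pi)\ov{h(f',\pi)} .\qedhere
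\]
\end{proof}

Theorems \ref{conv} and \ref{main} show that neither $h(f\star f',\pi)$ nor $K(f\star f')$ depends on $\kappa_0$.

\section{Matching for the cuspidal and continuous spectra}

\begin{proof}[Proof of Theorem \ref{match}]
For $\varphi\in\cA(G,\omega)$ let $\varphi^{\cusp}$ be the orthogonal projection to the cuspidal subspace, and let $\varphi^{\Eis}=\varphi-\varphi^{\cusp}$. The projection commutes with $R$, so all derivatives of $\varphi^{\cusp}$ are square integrable. Hence $\varphi^{\cusp}$ has uniform moderate growth. A cuspidal function of uniform moderate growth decreases rapidly, together with its derivatives \cite[I.2]{MW95}. So both parts lie in $\cA(G,\omega)$. By \eqref{DM} both projections commute with $T$.

Proposition \ref{cont} and the argument of Section \ref{finish} now give the asymptotic formula, with main term
\[
\frac{c_S}n\langle\varphi_{Tf}^{\,i},\varphi_{Tf'}^{\,j}\rangle=\delta_{i,j}\frac{c_S}n\langle\varphi_{Tf}^{\,i},\varphi_{Tf'}\rangle .
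\]
As in \eqref{residue}, the last inner product is $K^i(f\star f')$.
\end{proof}

\section{The average without the central variable}

Let $r=n\ge2$ and $\omega=\omega'$. Let $D^\flat(s)$ be the part of $D(s;\varphi_f,\varphi_{f'})$ with $\mathfrak m_n=(1)$. The central characters cancel, so
\begin{equation}\label{quot}
D^\flat(s)=\frac{D(s;\varphi_f,\varphi_{f'})}{\zeta^S(ns)} .
\end{equation}
For the lower bound we must show that the numerator does not always vanish at a zero of the denominator.

\begin{prop}\label{nonvanish}
Let $\varphi\in\cA(G,\omega)$, and suppose that $W_\varphi$ is not identically zero on $G(\A^S)$. Let $\re s_0<1$ and $\zeta^S(ns_0-n+1)\ne0$. Then $D(s_0;\varphi,\varphi_{f'})\ne0$ for some $f'\in\cS(G,\omega)$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{WT}, $T\varphi$ is nonzero at some point of $\cG$. So for a suitable translate $\kappa$ of $\kappa_0$ we have $T_\kappa\varphi(y_0)\ne0$ with $y_0\in G(\A^S)$. Consider the conjugate linear form
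\[
\Xi(\varphi'):=\cZ(s_0,T_\kappa\varphi\cdot\ov{\varphi'}),\qquad\varphi'\in\cA(G,\omega).
\]

\emph{Step 1: $\Xi$ vanishes identically.} Choose $\alpha\in C_c^\infty(P(F_S))$ such that $\int_{N(F_S)}\alpha(up)\psi(u)\,du$ is the complex conjugate of $\kappa(p)|\det p|^{s_0-1}$. By \eqref{unfold},
\[
\cZ(s,T_{\kappa|\det|^{s_0-s}}\varphi\cdot\ov{\varphi'})=D(s;\varphi,R(\alpha)\varphi')
\]
for large $\re s$. Continuing both sides gives $\Xi(\varphi')=D(s_0;\varphi,R(\alpha)\varphi')$. Therefore
\begin{equation}\label{two}
\Xi(\varphi')=0\quad\text{if $\varphi'=\varphi_{f'}$ for some $f'$, or if $W_{\varphi'}=0$.}
\end{equation}

Write $T_\kappa\varphi=\Sigma H$ and apply Lemma \ref{Zlemma} to $H\ov{\varphi'}$. For $\varphi'$ of a fixed level there are finitely many operators $D$ such that, for every $A$,
\begin{equation}\label{Xibound}
\Xi(\varphi')\ll_A\max_D\,\sup_x\,\|x\|_*^{-A}|R(D)\varphi'(x)| .
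\end{equation}
Let $\eta\in\cS(G,\omega)$ be compactly supported modulo the center and bi-invariant under $K^S$. Put
\[
k_x(x')=\sum_{\gamma\in Z(F)\bs G(F)}\eta(x^{-1}\gamma x'),\qquad\vartheta(x)=\Xi(k_x).
\]
On the support of $k_x$ we have $\|x'\|_*\asymp\|x\|_*$. By \eqref{count} all its derivatives in $x$ and $x'$ are $O(\|x\|_*^c)$. So \eqref{Xibound} shows that $\vartheta\in\cA(G,\omega)$, and that
\[
\langle\vartheta,\varphi'\rangle=\Xi(\varphi'*\eta),\qquad(\varphi'*\eta)(x'):=\int_{Z(\A)\bs G(\A)}\varphi'(x)\eta(x^{-1}x')\,dx .
\]
Convolution with $\eta$ preserves both classes in \eqref{two}. The first class gives $\langle\vartheta,\varphi_{f'}\rangle=0$ for all $f'$, so $W_\vartheta=0$ by \eqref{adjoint}. The second class then gives $\langle\vartheta,\vartheta\rangle=\Xi(\vartheta*\eta)=0$. Hence $\Xi(\varphi'*\eta)=0$ for all $\varphi'$ and $\eta$. Letting $\eta$ run through an approximate identity gives $\Xi=0$.

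\emph{Step 2: a distribution on $F_S^n$.} For $\Phi_S\in C_c^\infty(F_S^n\setminus\{0\})$ put
\[
\Lambda(\Phi_S):=\cT(s_0,\Phi),\qquad\Phi(t)=\Phi_S(t_S)\,\one^S(t^Sy_0),
\]
with $\chi=1$. We show that the distribution $\Lambda$ vanishes on the open set $\Omega=\{t:t_1\in F_S^\times\}$.

Let $\mathcal U$ be an open neighborhood of $1$ in $G(F_S)$ such that $T_\kappa\varphi$ has no zero on $\mathcal Uy_0$. Let $H^\flat$ be the product of a function in $C_c^\infty(\mathcal U)$ and the characteristic function of $y_0K^S$. Define $H$ by \eqref{lift}. Then $\Sigma H$ has compact support in $[G]$, on which $T_\kappa\varphi\ne0$. So $\Sigma H=T_\kappa\varphi\cdot\ov{\varphi'}$ for some $\varphi'\in\cA(G,\omega)$, and $\cZ(s_0,\Sigma H)=0$ by Step 1. At $S$, formula \eqref{Phi} is integration along the fibres of the submersion $x\mapsto e_nx^{-1}$, so it produces every $\Phi_S\in C_c^\infty(e_n\mathcal U^{-1})$. By \eqref{ZT}, $\Lambda$ vanishes near $e_n$.

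Write $t=(t_1,t')$, and let $\gamma_b$ be the matrix with $t\gamma_b=(t_1,t'+t_1b)$. Choose a nonzero ideal $\mathfrak a$ of the ring of $S$-integers, with closure $\hat{\mathfrak a}$ in $\A^S$, such that $y_0^{-1}\gamma_by_0\in K^S$ for all $b\in\hat{\mathfrak a}^{n-1}$. Then $\Lambda$ is invariant under $\gamma_b$ for $b\in\mathfrak a^{n-1}$. It is also homogeneous under $F_S^\times$.

Since $\mathfrak a$ is cocompact in $F_S$, it has elements $a$ that are large at every place of $S$. Let $t\in\Omega$ and $b=(0,\dots,0,a)$. Then $t\gamma_b$, divided by its last coordinate, is as close to $e_n$ as we wish. So $t$ is not in the support of $\Lambda$.

\emph{Step 3: $\Lambda$ does not vanish on $\Omega$.} Choose $\beta\in C_c^\infty(F_S^{n-1})$ whose translates by $\mathfrak a^{n-1}$ sum to $1$. For $\mu\in C_c^\infty(F_S^\times)$ put $\Phi_S(t)=\mu(t_1)\beta(t'/t_1)$. Writing $w=w_1(1,b)$ in the definition of $\cT$, we get for $\re s>1$
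\[
\cT(s,\Phi)=\int_{\A^\times}\mu(z_S)|z|^{ns}\sum_{b\in(F/\mathfrak a)^{n-1}}\one^S\big(z^S(1,b)y_0\big)\,d^\times z .
\]
Since $F/\mathfrak a=\A^S/\hat{\mathfrak a}$, the sum is a constant times the integral over $b\in(\A^S)^{n-1}$. Let $\mathfrak b$ be the projection to the first coordinate of the lattice $\{t:\one^S(ty_0)=1\}$. The sum then equals $C|z^S|^{1-n}$ if $z^S\in\mathfrak b$, and zero otherwise, with $C>0$. Hence
\[
\cT(s,\Phi)=C\,\Nm(\mathfrak b)^{n-1-ns}\,\zeta^S(ns-n+1)\int_{F_S^\times}\mu(z)|z|^{ns}\,d^\times z .
\]
For suitable $\mu$ this is nonzero at $s_0$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For large $\sigma$ we have $L^\flat(X)=\frac1{2\pi i}\int_{(\sigma)}\tilde g(s)D^\flat(s)X^{s-1}ds$. It is standard that $1/\zeta^S(s)$ is holomorphic and polynomially bounded on $\re s\ge1$, and also on $\re s\ge\Theta+\epsilon$. By \eqref{quot} and Proposition \ref{cont} we may move the line to $\re s=\Theta/n+\epsilon$ for small $\epsilon$, or to $\re s=1/n$. The pole at $s=1$ gives the main term. On the second line we use the Riemann-Lebesgue lemma. This proves (a).

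For (b) choose a zero $\rho$ of $\zeta_F$ with $\max(\theta,0)<\re\rho<1$, and put $s_0=\rho/n$. The real part of $\rho-n+1$ is negative and not an integer, so $\zeta^S(\rho-n+1)\ne0$. By Proposition \ref{nonvanish} there is an $f'$ for which $D^\flat$ has a pole at $s_0$. Choose $g$ with $\tilde g(s_0)\ne0$. For large $\re s$,
\[
\tilde g(s)D^\flat(s)=\int_0^\infty L^\flat(X)X^{-s}dX,
\]
and $L^\flat(X)=0$ for small $X$. If $E(X)$ were $O(X^{-1+\theta/n})$, the right side would continue holomorphically to $\re s>\theta/n$, $s\ne1$. This region contains $s_0$, a contradiction.
\end{proof}

\section{Sums of classical Kloosterman sums}

We prove Theorem \ref{classical} directly, so that the dependence on $l$ and $l'$ can be seen. The first Poisson summation and the bijection are those of \cite{Her11}. The gain comes from viewing the remaining variables as a primitive vector in $\Z^2$. The sum over $d$ then removes the primitivity, and a second Poisson summation applies.

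Put $e(x)=e^{2\pi ix}$ and $\ell=\sqrt{ll'}$. Let $\mathcal R(X)$ be $X$ times the left side of \eqref{cl1}. For $k\in\Z$ and $u,v>0$ put
\[
H_k(u,v):=\frac1{uv}\,e\Big(\frac{lv}{ku}+\frac{l'u}{kv}\Big)\int_0^\infty g\Big(\frac tX\Big)V_1\Big(\frac{4\pi\sqrt{tl}}u\Big)V_2\Big(\frac{4\pi\sqrt{tl'}}v\Big)e\Big(\frac{tk}{uv}\Big)dt ,
\]
where the first exponential is omitted if $k=0$. Extend $H_k$ by zero to $\R^2$.

\begin{lemma}\label{exact}
We have
\[
\mathcal R(X)=\sum_{\substack{c\ge1\\ c\,\mid\,l-l'}}cH_0(c,c)+\sum_{k\ne0}\ \sum_{w\,(k)^*}e\Big(\frac{lw+l'\ov w}k\Big)\sum_{\substack{(c_1,c_2)\in\Z^2\\c_2\equiv-wc_1\ (k)}}H_k(c_1,c_2).
\]
\end{lemma}

\begin{proof}
Consider first the terms with $d=1$. Open both Kloosterman sums and apply Poisson summation in $m$. We obtain a sum over $c_1,c_2\ge1$, units $x$ modulo $c_1$, and integers $y$ prime to $c_2$. The summand is $(c_1c_2)^{-1}e(l\ov x/c_1+l'\ov y/c_2)$ times the integral in $H_k(c_1,c_2)$, where $k=c_2x+c_1y$. If $k=0$ then $c_1=c_2$ and $y=-x$, which gives $\sum_c S(l-l',0;c)H_0(c,c)$.

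Let $k\ne0$. Choose $a,b$ with $ax-bc_1=1$, and put $w=c_2b+ay$. The map $(c_2,y)\mapsto(k,w)$ is unimodular, with inverse
\[
c_2=ka-wc_1,\qquad y=wx-kb .
\]
So $(c_2,y)=1$ if and only if $(k,w)=1$. The shift $(a,w)\mapsto(a+c_1,w+k)$ fixes $c_2$. We may therefore sum over $w$ modulo $k$ and all $a$ prime to $c_1$, in place of $a$ modulo $c_1$ and all $w$ prime to $k$.

The number $a'=(c_1+\ov wc_2)/k$ is an integer, and $a'y=1+c_2(\ov wy-x)/k\equiv1\pmod{c_2}$. Thus, modulo $1$,
\[
\frac{\ov x}{c_1}\equiv\frac wk+\frac{c_2}{kc_1},\qquad\frac{\ov y}{c_2}\equiv\frac{\ov w}k+\frac{c_1}{kc_2}.
\]
The terms with this $k$ therefore add up to
\[
\sum_{w\,(k)^*}e\Big(\frac{lw+l'\ov w}k\Big)\sum_{\gcd(c_1,a)=1}H_k(c_1,ka-wc_1).
\]

Replacing $X$ by $X/d^2$ replaces $H_k(u,v)$ by $H_k(du,dv)$. So the sum over $d$ removes the condition $\gcd(c_1,a)=1$. For $k=0$ we use that $\sum_{c'\mid c}S(l-l',0;c')$ equals $c$ if $c\mid l-l'$, and $0$ otherwise.
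\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
On the support of $H_k$ we have $u\asymp\sqrt{Xl}$ and $v\asymp\sqrt{Xl'}$. If $l\ne l'$, the first sum in Lemma \ref{exact} is empty for large $X$, because its terms have $c>\max(l,l')$. If $l=l'$, Poisson summation evaluates it as $X\int V_1V_2\,dy/y+O(X^{-A})$.

For $k\ne0$, integration by parts in $t$ gives, for every $B$,
\[
(u\partial_u)^i(v\partial_v)^jH_k\ll\ell^{-1}\Big(1+\frac\ell{|k|}\Big)^{i+j}\Big(1+\frac{|k|}\ell\Big)^{-B}.
\]
The lattice $c_2\equiv-wc_1\ (k)$ has covolume $|k|$, and its dual lies in $k^{-1}\Z^2$. At a frequency $(\nu_1/k,\nu_2/k)$ with $\nu_1\ne0$, each integration by parts in $u$ gains a factor
\[
\frac{|k|+\ell}{|\nu_1|\sqrt{Xl}}\le\Big(1+\frac{|k|}\ell\Big)\frac{X^{-\epsilon/2}}{|\nu_1|},
\]
and similarly in $v$. Hence
\[
\widehat H_k\Big(\frac{\nu_1}k,\frac{\nu_2}k\Big)\ll X\Big(1+\frac{|k|}\ell\Big)^{-B}(1+|\nu_1|X^{\epsilon/2})^{-B}(1+|\nu_2|X^{\epsilon/2})^{-B}.
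\]
After Poisson summation over the lattice, the nonzero frequencies thus contribute $O(X^{-A})$ in total. The zero frequency contributes $|k|^{-1}S(l,l';|k|)\iint H_k$. The substitution $u=4\pi\sqrt{tl}/x$, $v=4\pi\sqrt{tl'}/y$ gives
\[
\iint(H_k+H_{-k})=X\cdot(V_1*V_2)(4\pi\ell/k)\qquad(k\ge1).
\]
This proves \eqref{cl1}.

Now fix $l,l'$. By \eqref{cl1}, the function $\widetilde{\mathcal R}(s)=\int_0^\infty\mathcal R(X)X^{-s-1}dX$ continues to $\C$, with at most a simple pole at $s=1$, of residue $M_{l,l'}$. It decreases rapidly in vertical strips, since $X\partial_X\mathcal R$ is a sum of the same kind with $g$ replaced by $-tg'(t)$. The corresponding transform of the terms with $d=1$ is $\widetilde{\mathcal R}(s)/\zeta(2s)$. So \eqref{cl2} follows as in Theorem \ref{sharp}(a).

For the last assertion it suffices, as in Theorem \ref{sharp}(b), to make $\widetilde{\mathcal R}(\rho/2)\ne0$ for a given nontrivial zero $\rho$. Take $l=l'=1$ and $V_1(y)=V_2(y)=V(y/Q)$, with $V$ fixed and $Q$ large. The first sum in Lemma \ref{exact} contributes
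\begin{equation}\label{diag}
2\,(Q/4\pi)^{2-2s}\,\tilde g(s)\,\zeta(2s-1)\int_0^\infty V(y)^2y^{1-2s}dy
\end{equation}
to $\widetilde{\mathcal R}(s)$. We have $\zeta(\rho-1)\ne0$. So if $g$ and $V$ are nonnegative and supported close to $1$, then \eqref{diag} has size $\asymp Q^{2-\re\rho}$ at $s=\rho/2$.

In the second sum put $X=Q^2X'$. Then $u,v\asymp\sqrt{X'}$, and the phase $tk/uv$ has size $Q^2|k|$. So all $(u\partial_u)^i(v\partial_v)^jH_k$ are $O((Q|k|)^{-B})$. The second sum therefore vanishes when $X'$ is below a positive constant independent of $Q$. Above that constant, Poisson summation shows that it equals $c_QX'+O((QX')^{-B})$, with $c_Q\ll Q^{-B}$. Its contribution to $\widetilde{\mathcal R}(\rho/2)$ is thus $O(Q^{-B})$. Hence $\widetilde{\mathcal R}(\rho/2)\ne0$ for large $Q$.
\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[Bar03]{Bar03} E. M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. 158 (2003).

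\bibitem[Ber84]{Ber84} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-archimedean case)}, Lecture Notes in Math. 1041, Springer, 1984.

\bibitem[BZ76]{BZ76} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BCZ22]{BCZ22} R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, \emph{The global Gan-Gross-Prasad conjecture for unitary groups: the endoscopic case}, Publ. Math. IH\'ES 135 (2022).

\bibitem[Boi26]{Boi26} P. Boisseau, \emph{The fine spectral expansion of the Rankin-Selberg period}, arXiv:2601.02542.

\bibitem[DW26]{DW26} T. Deng and D. Wu, \emph{A trace formula derivation of the functional equation for symmetric square L-functions}, arXiv:2606.15729.

\bibitem[DM78]{DM78} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).

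\bibitem[GM20]{GM20} S. Ganguly and R. Mawia, \emph{Rankin-Selberg L-functions and ``beyond endoscopy''}, Math. Z. 296 (2020). Part II appeared in J. Ramanujan Math. Soc.

\bibitem[Get]{Get} J. R. Getz, \emph{A summation formula for the Rankin-Selberg monoid and a nonabelian trace formula}, arXiv:1409.2360.

\bibitem[Her11]{Her11} P. E. Herman, \emph{Beyond endoscopy for the Rankin-Selberg L-function}, J. Number Theory 131 (2011); arXiv:1003.0462.

\bibitem[Her12]{Her12} P. E. Herman, \emph{The functional equation and beyond endoscopy}, Pacific J. Math. 260 (2012).

\bibitem[JPSS83]{JPSS83} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, and Part II, Amer. J. Math. 103 (1981).

\bibitem[KL24]{KL24} C.-H. Kwan and W. H. Leung, \emph{Trace formula and functional equation}, arXiv:2410.16921.

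\bibitem[Lan04]{Lan04} R. P. Langlands, \emph{Beyond endoscopy}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 611--697.

\bibitem[LM15]{LM15} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker-Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).

\bibitem[Li24]{Li24} Z. Li, \emph{Beyond endoscopy: Poisson summation formula and Kuznetsov trace formula on $GL_2$}, arXiv:2410.15627.

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Univ. Press, 1995.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[Sak]{Sak} Y. Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, II: Rankin-Selberg theory}, arXiv:1805.04640.

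\bibitem[Sar01]{Sar01} P. Sarnak, \emph{Comments on Robert Langlands' lecture ``Endoscopy and Beyond''}, 2001.

\bibitem[Sha74]{Sha74} J. Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. 100 (1974).

\bibitem[Ven04]{Ven04} A. Venkatesh, \emph{``Beyond endoscopy'' and special forms on $GL(2)$}, J. Reine Angew. Math. 577 (2004).

\bibitem[Zag81]{Zag81} D. Zagier, \emph{Eisenstein series and the Riemann zeta function}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981.

\end{thebibliography}

\end{document}
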